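\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bm}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\title{\large \bf A Short Proof of the continuous-Hahn Formula for Moments of Generalized Cauchy Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and direct proof of a theorem of Assiotis, Bedert, Gunes and Soor, which evaluates the moments $\mathbb{E}_{N}^{(s)}\left(\Tr\left(|\mathbf{H}|^{2k+2}+|\mathbf{H}|^{2k}\right)\right)$ of the generalized Cauchy (Hua-Pickrell) ensemble in terms of continuous-Hahn polynomials. Summing over the matrix size $N$ turns the one-point density into a single beta average. It follows that the density is an explicit finite linear combination of powers of $1+\lambda^2$, and integrating term by term gives the theorem. The argument covers all $s>0$ and all admissible complex $k$ at once, and uses no differential equation, no difference equation and no analytic continuation in $s$ or $k$.
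\end{abstract}

\tableofcontents

\section{Introduction}

Spectral moments of the classical random matrix ensembles have a rich structure as functions of the matrix size, a famous instance being the formula of Harer and Zagier \cite{HZ}. Cunden, Mezzadri, O'Connell and Simm \cite{CMOS} found that their dependence on the exponent is just as rigid: for the Gaussian, Laguerre and Jacobi unitary ensembles it is described by polynomials of the Askey scheme. The remaining classical case, the generalized Cauchy ensemble, was settled by Assiotis, Bedert, Gunes and Soor \cite{ABGS}, and there the continuous-Hahn polynomials appear. The purpose of this paper is to obtain their result by a short computation.

We know of two earlier derivations, and both identify the polynomial through a three-term recurrence in the exponent. In \cite{ABGS} the recurrence is obtained, for $s>3$, from the Christoffel-Darboux formula and a fourth order integration by parts identity of Ledoux \cite{Ledoux}. One then shows that the rescaled moments are polynomials, proves that polynomial solutions of the recurrence are unique up to a constant, computes that constant, and continues analytically in the exponent and in $s$. Forrester and Rahman \cite{FR} obtain the recurrence from a third order differential equation for the density of the Jacobi ensemble, and pass to the Cauchy ensemble by analytic continuation in the parameters.

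None of these steps is needed below. We take for granted only the joint law of the eigenvalues, Euler's beta integral, Cauchy's theorem and the orthogonality relation of the continuous-Hahn polynomials. In particular, the constant in the theorem comes out of the computation, and the normalisation of the ensemble is never used.

The special function identities that we meet are classical, and our contribution is the route through them. The polynomials $p_n$ of Section 2 are Askey's orthogonal polynomials on the unit circle, see \cite{Askey}, \cite{SriRanga}. Passing to the circle, where the weight does not depend on $N$, is standard, and serves in \cite{Qiu} and \cite[\S 6]{ABGS} to estimate the density. Reading off orthogonality from a generating function is an old device, see \cite{Stanton}. Lemma \ref{PoissonLemma} is a special case of Meixner's bilinear generating function \cite[\S 2.5.2]{HTF}, and we prove it in the manner of Ismail and Stanton \cite{IS}, by writing the polynomials as moments. Generating functions in the matrix size go back at least to \cite{HZ}. Every identity that we need from these works is proved here in full.

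Two definitions are required for the statement.

\paragraph{Generalized Cauchy Ensemble.} Fix $s>0$. We write $\mathbb{E}_N^{(s)}$ for the average over $N\times N$ Hermitian matrices $\mathbf{H}$ with probability density proportional to $\det(1+\mathbf{H}^2)^{-s-N}$. By Weyl's integration formula, the unordered eigenvalues have joint density proportional to
\begin{equation}\label{JointLaw}
\prod_{1\le j<l\le N}(\lambda_j-\lambda_l)^2\prod_{j=1}^N(1+\lambda_j^2)^{-s-N}.
\end{equation}
The one-point density $\bm{\rho}_N^{(s)}$ is $N$ times the marginal density of $\lambda_1$, and the moments of interest are
\begin{equation}\label{DefQ}
\mathsf{Q}(k;s,N)=\mathbb{E}_{N}^{(s)}\left(\Tr\left(|\mathbf{H}|^{2k+2}+|\mathbf{H}|^{2k}\right)\right)=\int_{\mathbb{R}}|\lambda|^{2k}(1+\lambda^2)\bm{\rho}_N^{(s)}(\lambda)\,d\lambda .
\end{equation}

\paragraph{Continuous-Hahn Polynomials.} With $(a)_j=a(a+1)\cdots(a+j-1)$, these are
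\begin{equation}\label{DefHahn}
S_n(x;a,b,c,d)=i^n\frac{(a+c)_n(a+d)_n}{n!}\sum_{j=0}^n\frac{(-n)_j(n+a+b+c+d-1)_j(a+ix)_j}{(a+c)_j(a+d)_j\,j!}.
\end{equation}
For $a,b>0$ the polynomials $S_n(x;a,b,a,b)$ are orthogonal on $\mathbb{R}$ for the positive weight $|\Gamma(a+ix)\Gamma(b+ix)|^2$, see \cite[\S 9.4]{KLS}, so their zeros are real. This weight is even in $x$ and symmetric in $a,b$. By \eqref{DefHahn} the leading coefficient is $(n+2a+2b-1)_n/n!$, which is also symmetric in $a,b$. Since an orthogonal polynomial is determined by its weight, degree and leading coefficient,
\begin{equation}\label{HahnSymmetry}
S_n(-x;b,a,b,a)=S_n(-x;a,b,a,b)=(-1)^nS_n(x;a,b,a,b).
\end{equation}

The result to be proved is Theorem 1.1 of \cite{ABGS}.

\begin{thm}\label{MainTheorem}
Let $s>0$, $N\ge1$ and $-\frac12<\Re(k)<s-\frac12$, and write $k=ix-1$. Then the integral \eqref{DefQ} converges absolutely and
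\begin{equation}\label{MainFormula}
\frac{\mathsf{Q}(k;s,N)}{\Gamma\left(k+\frac12\right)\Gamma\left(s-k-\frac12\right)}=\frac{i^{N-1}s(2s+N)}{2\sqrt{\pi}\,\Gamma\left(s+N+\frac12\right)}\,S_{N-1}\left(x;1,s+\tfrac12,1,s+\tfrac12\right).
\end{equation}
Consequently the left hand side extends to a polynomial in $k$ of degree $N-1$. This polynomial is multiplied by $(-1)^{N-1}$ under $k\mapsto-k-2$, and all its zeros satisfy $\Re(k)=-1$.
\end{thm}

The constant in \eqref{MainFormula} agrees with the one printed in \cite{ABGS}, because $\Gamma(z+1)=z\Gamma(z)$ gives
\begin{equation*}
\frac{i^{1-N}\,\Gamma\left(\frac12-s-N\right)}{\Gamma\left(s+\frac32\right)\Gamma\left(-s-\frac12\right)}=\frac{i^{N-1}}{\Gamma\left(s+N+\frac12\right)},
\end{equation*}
where the left hand side is understood by continuity if $s+\frac12$ is an integer.

The idea of the proof is to compute the density before taking any moments. We write $\bm{\rho}_N^{(s)}$ as the $N$-th partial sum of a fixed series of squares. The generating function of these partial sums is an integral, which one rescaling reduces to an average of a power. The binomial theorem then expresses $\bm{\rho}_N^{(s)}$ through the powers $(1+\lambda^2)^{-s-1-j}$ with $0\le j<N$, and the moments of these $N$ terms are the $N$ terms of a continuous-Hahn polynomial.

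\paragraph{Organisation of the paper.} Section 2 writes the one-point density as a sum of squares. Section 3 evaluates this sum. Section 4 deduces Theorem \ref{MainTheorem}.

\section{The one-point density as a sum of squares}

Let $B$ be a random variable on $(0,1)$ with density proportional to $b^{s}(1-b)^{s-1}$, and denote the average over $B$ by $\mathbb{E}$. The beta integral gives
\begin{equation}\label{BetaMoments}
\mathbb{E}\left[B^j(1-B)^l\right]=\frac{(s+1)_j(s)_l}{(2s+1)_{j+l}}.
\end{equation}
We set
\begin{equation*}
p_n(z)=\mathbb{E}\left[(1-B+Bz)^n\right],\qquad h_n=\frac{(2s+1)_n}{n!}.
\end{equation*}
Thus $p_n$ is a real polynomial of degree exactly $n$, and $|p_n(z)|\le1$ when $|z|=1$. By \eqref{BetaMoments} we have $h_np_n(z)=\sum_{j=0}^n\frac{(s)_{n-j}}{(n-j)!}\frac{(s+1)_j}{j!}z^j$, and therefore
\begin{equation}\label{GenFun}
\sum_{n\ge0}h_np_n(z)\,t^n=(1-t)^{-s}(1-tz)^{-s-1},\qquad |t|<1,\quad |tz|<1 .
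\end{equation}
All powers are principal. For $\lambda\in\mathbb{R}$ we put
\begin{equation*}
z(\lambda)=\frac{i\lambda-1}{i\lambda+1},\qquad f_n(\lambda)=(1+i\lambda)^{-s-1}p_n(z(\lambda)),
\end{equation*}
so that $|z(\lambda)|=1$. Finally, let
\begin{equation*}
c_s=\int_{\mathbb{R}}(1+\lambda^2)^{-s-1}d\lambda=\frac{\sqrt{\pi}\,\Gamma\left(s+\frac12\right)}{\Gamma(s+1)}.
\end{equation*}

\begin{lem}\label{OrthLemma}
The functions $e_n=\sqrt{h_n/c_s}\,f_n$, $n\ge0$, are orthonormal in $L^2(\mathbb{R})$.
\end{lem}

\begin{proof}
Take $t,u\in(0,1)$ and put $a=\frac{1+t}{1-t}$, $b=\frac{1+u}{1-u}$. The numbers $1+i\lambda$ and $1-tz(\lambda)$ lie in the right half-plane and their product is $(1-t)(a+i\lambda)$. Hence \eqref{GenFun} becomes
\begin{equation*}
\sum_{n\ge0}h_nf_n(\lambda)\,t^n=(1-t)^{-2s-1}(a+i\lambda)^{-s-1}.
\end{equation*}
The function $(a+i\lambda)^{-s-1}(b-i\lambda)^{-s-1}$ is holomorphic in the strip $-b<\Im(\lambda)<a$ and decays there like $|\lambda|^{-2s-2}$. Moving the contour to $\Im(\lambda)=\frac{a-b}{2}$, we get
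\begin{equation*}
\int_{\mathbb{R}}\frac{d\lambda}{(a+i\lambda)^{s+1}(b-i\lambda)^{s+1}}=\int_{\mathbb{R}}\frac{d\lambda}{\left(\left(\frac{a+b}{2}\right)^2+\lambda^2\right)^{s+1}}=c_s\left(\frac{a+b}{2}\right)^{-2s-1}.
\end{equation*}
Now $\frac{a+b}{2}=\frac{1-tu}{(1-t)(1-u)}$, and the bound $|f_n(\lambda)|\le|1+i\lambda|^{-s-1}$ allows us to integrate term by term. Thus
\begin{equation*}
\sum_{m,n\ge0}h_mh_n\,t^mu^n\int_{\mathbb{R}}f_m\overline{f_n}\,d\lambda=c_s(1-tu)^{-2s-1}=c_s\sum_{n\ge0}h_n(tu)^n,
\end{equation*}
and it remains to compare coefficients.
\end{proof}

The usual determinantal computation now applies. Since $p_n$ has degree $n$ and
\begin{equation*}
|z(\lambda)-z(\mu)|^2=\frac{4(\lambda-\mu)^2}{(1+\lambda^2)(1+\mu^2)},
\end{equation*}
Vandermonde's formula shows that \eqref{JointLaw} is proportional to $\left|\det[e_{l-1}(\lambda_j)]_{j,l=1}^N\right|^2$. Expand the determinant and its conjugate, and integrate over $\lambda_2,\dots,\lambda_N$. By Lemma \ref{OrthLemma} only pairs of equal permutations contribute, which leaves $(N-1)!\sum_{m<N}|e_m(\lambda_1)|^2$, a function of total mass $N!$. Hence $\bm{\rho}_N^{(s)}=\sum_{m<N}|e_m|^2$, that is,
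\begin{equation}\label{SumOfSquares}
(1+\lambda^2)\bm{\rho}_N^{(s)}(\lambda)=\frac{(1+\lambda^2)^{-s}}{c_s}\sum_{m=0}^{N-1}h_m\,|p_m(z(\lambda))|^2 .
\end{equation}

\section{Summing over the matrix size}

On the unit circle $|p_m(z)|^2=p_m(z)p_m(1/z)$. This is a Laurent polynomial, so we are free to study it for real $z>1$, where all the series below have positive terms. We write
\begin{equation*}
w=2-z-z^{-1}.
\end{equation*}

\begin{lem}\label{PoissonLemma}
For $z>1$ and $0<t<1/z$,
\begin{equation}\label{Poisson}
\sum_{m\ge0}h_m\,p_m(z)p_m(1/z)\,t^m=\frac{1}{1-t}\,\mathbb{E}\left[\left((1-t)^2+twB\right)^{-s}\right].
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha=1-t$, $\beta=1-t/z$ and $\gamma=1-tz$. These are positive, and $\beta\gamma=\alpha^2+tw$. Insert the definition of $p_m(1/z)$, and sum under the expectation using \eqref{GenFun} with $t(1-B+B/z)$ in place of $t$. The left hand side of \eqref{Poisson} becomes
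\begin{equation*}
\mathbb{E}\left[\left(\alpha(1-B)+\beta B\right)^{-s}\left(\gamma(1-B)+\alpha B\right)^{-s-1}\right].
\end{equation*}
The ratio $B/(1-B)$ has density $Cr^s(1+r)^{-2s-1}$ on $(0,\infty)$ for a constant $C$. Passing to this variable, rescaling $r\mapsto\gamma r/\alpha$ and then returning to $B$, we see that the expectation equals
\begin{align*}
C\int_0^\infty\frac{r^s\,dr}{(\alpha+\beta r)^{s}(\gamma+\alpha r)^{s+1}}&=\frac{C}{\alpha}\int_0^\infty\frac{r^s\,dr}{(\alpha^2+\beta\gamma r)^{s}(1+r)^{s+1}}\\
&=\frac1\alpha\,\mathbb{E}\left[\left(\alpha^2(1-B)+\beta\gamma B\right)^{-s}\right].
\end{align*}
As $\beta\gamma-\alpha^2=tw$, this is the right hand side of \eqref{Poisson}.
\end{proof}

Dividing a generating function by $1-t$ produces its partial sums, so the lemma determines the density for every $N$.

\begin{prop}\label{DensityProp}
Let $s>0$ and $n=N-1\ge0$. Then
\begin{equation}\label{Density}
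(1+\lambda^2)\bm{\rho}_N^{(s)}(\lambda)=\frac{(2s+2)_n}{c_s\,n!}\sum_{j=0}^n\frac{(-n)_j(n+2s+2)_j(s)_j}{(2s+1)_j\left(s+\frac32\right)_j\,j!}\,(1+\lambda^2)^{-s-j}.
\end{equation}
\end{prop}

\begin{proof}
Let $K_n(z)=\sum_{m=0}^nh_mp_m(z)p_m(1/z)$. In the range of Lemma \ref{PoissonLemma} we have $0<-tw<(1-t)^2$. Dividing \eqref{Poisson} by $1-t$, expanding by the binomial theorem and using \eqref{BetaMoments}, we obtain
\begin{equation*}
\sum_{n\ge0}K_n(z)\,t^n=\sum_{j\ge0}\frac{(s)_j(s+1)_j}{(2s+1)_j\,j!}\,\frac{(-wt)^j}{(1-t)^{2s+2+2j}} .
\end{equation*}
For $j\le n$, the coefficient of $t^n$ in $t^j(1-t)^{-2s-2-2j}$ is
\begin{equation}\label{Coefficient}
\frac{(2s+2)_{n+j}}{(2s+2)_{2j}\,(n-j)!}=\frac{(2s+2)_n}{n!}\cdot\frac{(-n)_j(n+2s+2)_j}{(-4)^j(s+1)_j\left(s+\frac32\right)_j},
\end{equation}
since $(2s+2)_{2j}=4^j(s+1)_j\left(s+\frac32\right)_j$ and $n!/(n-j)!=(-1)^j(-n)_j$. Therefore
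\begin{equation*}
K_n(z)=\frac{(2s+2)_n}{n!}\sum_{j=0}^n\frac{(-n)_j(n+2s+2)_j(s)_j}{(2s+1)_j\left(s+\frac32\right)_j\,j!}\left(\frac w4\right)^j .
\end{equation*}
Both sides are Laurent polynomials in $z$, so the identity holds for all $z\neq0$. At $z=z(\lambda)$ we have $w=|1-z|^2=4/(1+\lambda^2)$, and \eqref{Density} follows from \eqref{SumOfSquares}.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Let $n=N-1$. For $-\frac12<\Re(k)<s-\frac12$ and $j\ge0$ we have the absolutely convergent beta integral
\begin{equation*}
\int_{\mathbb{R}}|\lambda|^{2k}(1+\lambda^2)^{-s-j}d\lambda=\frac{\Gamma\left(k+\frac12\right)\Gamma\left(s-k-\frac12\right)}{\Gamma(s)}\cdot\frac{\left(s-k-\frac12\right)_j}{(s)_j}.
\end{equation*}
We insert \eqref{Density} into \eqref{DefQ}. The factors $(s)_j$ cancel and, since $s-k-\frac12=s+\frac12-ix$,
\begin{equation}\label{QSum}
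\frac{\mathsf{Q}(k;s,N)}{\Gamma\left(k+\frac12\right)\Gamma\left(s-k-\frac12\right)}=\frac{(2s+2)_n}{c_s\Gamma(s)\,n!}\sum_{j=0}^n\frac{(-n)_j(n+2s+2)_j\left(s+\frac12-ix\right)_j}{(2s+1)_j\left(s+\frac32\right)_j\,j!}.
\end{equation}
The sum on the right is the one that defines $S_n\left(-x;s+\frac12,1,s+\frac12,1\right)$ in \eqref{DefHahn}. By \eqref{HahnSymmetry}, the right hand side of \eqref{QSum} therefore equals
\begin{equation*}
\frac{i^n\,(2s+2)_n}{c_s\Gamma(s)\,(2s+1)_n\left(s+\frac32\right)_n}\,S_n\left(x;1,s+\tfrac12,1,s+\tfrac12\right).
\end{equation*}
This is \eqref{MainFormula}, because
\begin{equation*}
\frac{(2s+2)_n}{(2s+1)_n}=\frac{2s+N}{2s+1},\qquad (2s+1)\,c_s\Gamma(s)\left(s+\tfrac32\right)_n=\frac{2\sqrt{\pi}}{s}\,\Gamma\left(s+N+\tfrac12\right).
\end{equation*}
Finally, the reflection $k\mapsto-k-2$ is the map $x\mapsto-x$, and the line $\Re(k)=-1$ corresponds to real $x$. The remaining assertions thus follow from \eqref{HahnSymmetry} and the reality of the zeros of $S_n$.
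\end{proof}

\begin{rmk}
By \eqref{Coefficient}, the identities \eqref{QSum} for all $N$ are equivalent to the single identity of power series in $t$
\begin{equation*}
\sum_{N\ge1}\mathsf{Q}(k;s,N)\,t^{N-1}=\frac{\Gamma\left(k+\frac12\right)\Gamma\left(s-k-\frac12\right)}{c_s\Gamma(s)\,(1-t)^{2s+2}}\;{}_2F_1\left[\begin{matrix}s+1,\ s-k-\frac12\\2s+1\end{matrix}\ ;\ \frac{-4t}{(1-t)^2}\right].
\end{equation*}
Up to a factor independent of $t$, the right hand side is a case of the classical generating function of the continuous-Hahn polynomials \cite[\S 9.4]{KLS}. This explains their appearance: that generating function is a Mellin transform of the Poisson kernel \eqref{Poisson}, weighted by $(1+\lambda^2)^{-s}$ and divided by $1-t$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Askey} R. Askey, Commentary in G. Szeg\H{o}, \emph{Collected Papers}, Vol. 1, Birkh\"auser, Boston, 1982.

\bibitem{ABGS} T. Assiotis, B. Bedert, M. A. Gunes and A. Soor, \emph{Moments of generalized Cauchy random matrices and continuous-Hahn polynomials}, Nonlinearity 34 (2021), arXiv:2009.04752.

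\bibitem{CMOS} F. D. Cunden, F. Mezzadri, N. O'Connell and N. Simm, \emph{Moments of random matrices and hypergeometric orthogonal polynomials}, Comm. Math. Phys. 369 (2019), 1091--1145.

\bibitem{HTF} A. Erd\'elyi, W. Magnus, F. Oberhettinger and F. G. Tricomi, \emph{Higher Transcendental Functions}, Vol. I, McGraw-Hill, New York, 1953.

\bibitem{FR} P. J. Forrester and A. A. Rahman, \emph{Relations between moments for the Jacobi and Cauchy random matrix ensembles}, J. Math. Phys. 62 (2021), arXiv:2011.07856.

\bibitem{HZ} J. Harer and D. Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. 85 (1986), 457--485.

\bibitem{IS} M. E. H. Ismail and D. Stanton, \emph{Classical orthogonal polynomials as moments}, Canad. J. Math. 49 (1997), 520--542.

\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, Berlin, 2010.

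\bibitem{Ledoux} M. Ledoux, \emph{Differential operators and spectral distributions of invariant ensembles from the classical orthogonal polynomials. The continuous case}, Electron. J. Probab. 9 (2004), 177--208.

\bibitem{Qiu} Y. Qiu, \emph{Infinite random matrices and ergodic decomposition of finite and infinite Hua-Pickrell measures}, Adv. Math. 308 (2017), 1209--1268.

\bibitem{SriRanga} A. Sri Ranga, \emph{Szeg\H{o} polynomials from hypergeometric functions}, Proc. Amer. Math. Soc. 138 (2010), 4259--4270.

\bibitem{Stanton} D. Stanton, \emph{Generating functions and orthogonality}, preprint, 2022.

\end{thebibliography}

\end{document}
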